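\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFK}{\widehat{CFK}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ind}{\mathfrak i}
\newcommand{\tot}{\mathbin{\widetilde\otimes}}
\newcommand{\bsum}{\mathbin{\natural}}
\DeclareMathOperator{\inter}{int}

\title{Murasugi sums and regluing of Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{knot Floer homology, Murasugi sum, semifibred satellite knot}

\begin{document}

\begin{abstract}
We give a short proof of Ni's formula for the top knot Floer homology
group of a Murasugi sum. Once the Seifert surface has been enlarged by a
product piece, two regluings along Seifert surfaces turn any Murasugi sum
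into a connected sum, and regluing does not affect the top group. The
argument applies to links in all closed oriented 3--manifolds, works over
the integers, and uses no Heegaard diagrams. It also gives Ni's theorem on
semifibred satellite knots.
\end{abstract}

\maketitle

\section{Introduction}

The knot Floer homology of Ozsv\'ath--Szab\'o \cite{OSz1} and Rasmussen
\cite{Ra} assigns to a knot $K\subset S^3$ a sequence of abelian groups
$\HFK(K,i)$. The last nonzero group occurs when $i$ is the genus of $K$
\cite{OSz2}, and it is $\Z$ exactly when $K$ is fibred \cite{OSz3,Ni2}.

Gabai showed that both minimality of genus and fibredness are preserved by
Murasugi sum \cite{G1,G2}. In \cite{Ni1}, Ni found the corresponding
property of the top group, along with a related result for satellites. Our
purpose is to give simple proofs of his two theorems. For classical knots
they read as follows.

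\begin{thm}[Ni]\label{classical1}
Let the knot $K\subset S^3$ be a Murasugi sum of knots $K_1$ and $K_2$
along Seifert surfaces of minimal genus, and let $g,g_1,g_2$ be the three
genera. For every field $\F$,
$$\HFK(K,g;\F)\cong\HFK(K_1,g_1;\F)\otimes\HFK(K_2,g_2;\F).$$
\end{thm}

\begin{thm}[Ni]\label{classical2}
Let $K^*\subset S^3$ be a semifibred satellite of $K\subset S^3$, and let
$g^*,g$ be their genera. Then the abelian groups $\HFK(K^*,g^*)$ and
$\HFK(K,g)$ are isomorphic.
\end{thm}

We prove the general versions \cite[Theorems 4.5 and 5.3]{Ni1}, in which
the ambient manifolds are arbitrary, the surfaces need not be minimal, and
the Murasugi summands may be links. These are Theorems \ref{murasugi} and
\ref{satellite} below.

We know of three earlier proofs of Theorem \ref{classical1}. Ni builds
special Heegaard diagrams and winds their curves in order to confine the
holomorphic disks. Juh\'asz \cite[Corollary 8.8]{Ju} deduces the formula
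from his surface decomposition theorem for sutured Floer homology. Cheng,
Hedden and Sarkar \cite{CHS} analyze another family of diagrams. They also
determine the Maslov grading, for links in $S^3$ with $\Z/2$ coefficients;
like Ni, we do not consider that grading.

The proof given here needs only formal properties from the original paper
\cite{OSz1}, chiefly the adjunction inequality, the surgery exact sequence
and the connected sum formula. For knots the idea is this. The complement
of $F=F_1*F_2$ consists of two layers, each a product away from one of the
subsurfaces $F_1,F_2\subset F$. These subsurfaces overlap. But each has
connected complement, and their genera add up to that of $F$, so a
homeomorphism of $F$ moves $F_2$ off $F_1$. Apply this homeomorphism to
the upper layer alone. This amounts to regluing along the two Seifert
surfaces between the layers, which preserves the top group, and it produces
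the connected sum $K_1\#K_2$.

Several ingredients are known. Invariance under regluing is
\cite[Proposition 3.5]{Ni1}, where the statement and the short proof that
we reproduce are credited to Szab\'o. The description by layers goes back
to Stallings \cite{St} and Gabai \cite{G1,G2} for fibre surfaces, and is
given in general by Ozbagci and Popescu-Pampu \cite[Proposition 9.1]{OP}.
Enlarging a Seifert surface by product pieces appears in
\cite[Section 2.2]{Ni2}, where the invariance of the top group is deduced
from a case of the Murasugi sum formula. We prove all of these directly.
The step that we have not found in the literature is the use of regluing
to move the two layers apart. It replaces all of the analysis of Heegaard
diagrams.

Section 2 lists the facts that we quote and proves invariance under
regluing. Section 3 contains the main argument. Sections 4 and 5 apply it
to Murasugi sums and to satellites.

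\section{Regluing along a Seifert surface}

Manifolds are oriented, submanifolds are locally flat, and homeomorphisms
other than gluing maps preserve orientation. Surfaces are compact and have
no closed components, but may be disconnected. A \emph{pair} $(Y,F)$ is a
closed connected 3--manifold together with an embedded surface.

Floer groups are ungraded, and have integer coefficients unless a field is
displayed. For abelian groups $A$ and $B$, put
$$A\tot B=(A\otimes B)\oplus\operatorname{Tor}(A,B).$$
This is the homology of the tensor product of two free complexes with
homology $A$ and $B$.

Let $(Y,F)$ be a pair for which $K=\partial F$ is a knot. The homology
class of $F$ determines the Alexander grading, and we write $\HFK(Y,K,i)$
for the group in grading $i$, summed over all Spin$^c$ structures. If $F$
has genus $g$, the \emph{top group} is
$$T(Y,F)=\HFK(Y,K,g).$$
It depends on the Seifert surface only through its homology class and its
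genus. We quote the following from \cite{OSz1}; parts (A), (B) and (C) are
found in Theorems 5.1, 7.1 and 8.2 there.

\begin{thm}[Ozsv\'ath--Szab\'o]
With this notation:
\begin{itemize}
\item[(A)] If $g>0$, then $\HFK(Y,K,i)=0$ for $|i|>g$.
\item[(B)] For a connected sum, graded by the boundary connected sum
$F_1\bsum F_2$,
$$\HFK(Y_1\#Y_2,K_1\#K_2,i)\cong\bigoplus_{i_1+i_2=i}
\HFK(Y_1,K_1,i_1)\tot\HFK(Y_2,K_2,i_2).$$
\item[(C)] If $\gamma$ is a framed knot in $Y-F$, then for each $i$ there
is an exact triangle
$$\cdots\to\HFK(Y_{-1}(\gamma),K,i)\to\HFK(Y_0(\gamma),K,i)
\to\HFK(Y,K,i)\to\cdots,$$
where all three gradings are defined by $F$.
\item[(D)] The group $\HFK(Y,K,i)$ is unchanged if $i$ is replaced by
$-i$, or if the orientations of $K$ and $F$ are both reversed.
\item[(E)] The top group is $\Z$ for a disk in $S^3$ and for the fibre
surface of a trefoil.
\end{itemize}
\end{thm}

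Part (A) also holds when $g=0$. Otherwise, by (B), (D) and (E), summing
with a trefoil would give a knot with a genus one Seifert surface and a
nonzero group in a grading greater than $1$. From (A) and (B) we get
\begin{equation}\label{sum}
T(Y_1\#Y_2,F_1\bsum F_2)\cong T(Y_1,F_1)\tot T(Y_2,F_2).
\end{equation}

Links are treated by turning them into knots \cite[Section 2.1]{OSz1}.
Suppose $L=\partial F$ has several components. Remove two small balls
centred on different components, glue in $S^2\times I$, and attach to $F$
a band running across it. After $|L|-1$ such steps we reach a pair
$(\kappa Y,\kappa F)$ in which $\kappa F$ has connected boundary and genus
$$\ind(F)=\frac{|\partial F|-\chi(F)}2.$$
By definition $\HFK(Y,L,i)$ is the group of the knot $\partial\kappa F$,
graded by $\kappa F$. We set
$$T(Y,F)=T(\kappa Y,\kappa F)=\HFK(Y,L,\ind(F)).$$

\begin{lem}[Szab\'o]\label{reglue}
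Suppose $\partial F$ is connected. Let $(Y',F')$ be obtained by cutting
$Y$ along $F$ and regluing by a homeomorphism of $F$ that fixes
$\partial F$ pointwise. Then $T(Y',F')\cong T(Y,F)$.
\end{lem}

\begin{proof}
Let $g$ be the genus of $F$. The mapping class group of $F$ relative to
its boundary is generated by Dehn twists about nonseparating curves
\cite[Chapter 4]{FM}; it is trivial if $g=0$. So it suffices to treat one
such twist. Since the conclusion is symmetric in the two pairs, we may
choose the sign of the twist.

Push the twisting curve off $F$ to a knot $\gamma$, with the framing given
by $F$. Then $Y_{-1}(\gamma)$ is the result of regluing by the twist
\cite{Li}. In $Y_0(\gamma)$ the twisting curve bounds a disk with interior
disjoint from $F$. Compressing $F$ along this disk gives a homologous
Seifert surface of genus $g-1$, so $\HFK(Y_0(\gamma),K,g)=0$ by (A). The
lemma follows from (C).
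\end{proof}

\section{Top groups and trivial open books}

Cutting a pair $(Y,F)$ along $F$ gives a compact 3--manifold $M$, which we
call its \emph{cut manifold}. The boundary of $M$ consists of two copies
of $F$ meeting along $\partial F$. The \emph{bottom} is the copy along
which the positive normal of $F$ points into $M$, and the other is the
\emph{top}. Gluing the top to the bottom recovers $(Y,F)$.

For a surface $\Sigma$, the \emph{trivial open book} $O(\Sigma)$ is
obtained from $\Sigma\times[0,1]$ by identifying $(x,0)$ with $(x,1)$ for
all $x$, and collapsing $\{x\}\times[0,1]$ to a point for each
$x\in\partial\Sigma$. Its pages are the surfaces
$\Sigma_t=\Sigma\times\{t\}$. A \emph{lens} over a subsurface
$F\subset\inter\Sigma$ is a region
$$\Lambda=\{(x,t): x\in F,\ u(x)\le t\le v(x)\}\subset O(\Sigma),$$
where $u\le v$ are continuous functions $F\to(0,1)$ that agree exactly on
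$\partial F$. Like a cut manifold, $\Lambda$ is bounded by a bottom and a
top copy of $F$. Any two lenses over $F$ are related by a homeomorphism of
$O(\Sigma)$ that changes only the coordinate $t$.

\begin{defn}
Let $M$ be the cut manifold of $(Y,F)$, and let $F$ be embedded in
$\inter\Sigma$. Remove a lens over $F$ from $O(\Sigma)$ and glue in $M$ in
its place. The resulting manifold, together with the page $\Sigma_0$, is
denoted by $\Sigma[M]$.

Similarly, let $M_j$ be the cut manifold of $(Y_j,F_j)$ for $j=1,2$, and
let $F_1,F_2$ be embedded in $\inter\Sigma$, possibly overlapping. We
define $\Sigma[M_1,M_2]$ by replacing a lens over $F_1$ in $\{t<\frac12\}$
by $M_1$, and a lens over $F_2$ in $\{t>\frac12\}$ by $M_2$.
\end{defn}

We will use two elementary observations.

\smallskip
(O1) \emph{Collars.} Shrink $F$ to $F'$ by removing a collar of its
boundary. Let $\Lambda'$ be a lens over $F'$ in the interior of a lens
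$\Lambda$ over $F$. The region between them is a collar of
$\partial\Lambda$, joining bottom to bottom and top to top. So replacing
$\Lambda'$ by $M$ turns $\Lambda$ into $M$ with a collar attached, which is
again $M$. In particular, shrinking the subsurfaces changes neither
$\Sigma[M]$ nor $\Sigma[M_1,M_2]$. If $\Sigma$ is just $F$ with a collar
added, then $O(\Sigma)$ cut along $\Sigma_0$ has the shape of a lens, and
the same reasoning gives $\Sigma[M]\cong(Y,F)$.

\smallskip
(O2) \emph{Arcs.} Let $c\subset\Sigma$ be a properly embedded arc that
misses the subsurfaces. Then $c\times[0,1]$ becomes a 2--sphere meeting
$\Sigma_0$ in $c$. Cutting along this sphere and capping off with balls
has the same effect as cutting $\Sigma$ along $c$. Read in reverse, this
says that attaching a band to $\Sigma$ amounts to gluing in $S^2\times I$
with a band running across it. Hence boundary connected sums of the
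surfaces $\Sigma$ give connected sums of pairs. Also, if we shrink $F$ into
the interior of $\kappa F$, then
$$(\kappa F)[M]\cong(\kappa Y,\kappa F).$$

\begin{defn}
An \emph{extension} of $F$ is a surface $\Sigma$, with
$F\subset\inter\Sigma$, such that both $\partial\Sigma$ and $\Sigma-F$ are
connected.
\end{defn}

For example, $\kappa F\bsum S$ is an extension of $F$ for every surface
$S$ with connected boundary.

\begin{lem}\label{unique}
Every extension of $F$ has genus at least $\ind(F)$. If two extensions
$\Sigma,\Sigma'$ have equal genus, then every homeomorphism
$\partial\Sigma\to\partial\Sigma'$ extends to a homeomorphism
$\Sigma\to\Sigma'$ that is the identity on $F$.
\end{lem}

\begin{proof}
The surface $\Sigma-\inter F$ is connected and has $|\partial F|+1$
boundary circles. If its genus is $h$, then counting Euler characteristics
shows that $\Sigma$ has genus $\ind(F)+h$. By the classification of
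surfaces, two connected surfaces with the same genus and the same number
of boundary circles are homeomorphic, with any prescribed homeomorphism of
the boundaries.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{main}
{\rm(i)} If $\Sigma$ is an extension of $F$, then
$T(\Sigma[M])\cong T(Y,F)$.

{\rm(ii)} If $\Sigma$ is an extension of both $F_1$ and $F_2$, and has
genus at least $\ind(F_1)+\ind(F_2)$, then
$$T(\Sigma[M_1,M_2])\cong T(Y_1,F_1)\tot T(Y_2,F_2).$$
\end{prop}

\begin{proof}
Let $S$ be a surface of genus $h$ with connected boundary. The pair
$(O(S),S_0)$ is obtained from the fibre surface of a connected sum of $h$
trefoils by regluing so as to cancel the monodromy. By (E), \eqref{sum}
and Lemma \ref{reglue},
\begin{equation}\label{trivial}
T(O(S),S_0)\cong\Z.
\end{equation}

(i) By Lemma \ref{unique} we may assume that $\Sigma=\kappa F\bsum S$. By
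(O2), $\Sigma[M]$ is then the connected sum of $(\kappa Y,\kappa F)$ and
$(O(S),S_0)$. Apply \eqref{sum} and \eqref{trivial}.

(ii) Choose $S$ so that
$$\Sigma'=\kappa F_1\bsum\kappa F_2\bsum S$$
has the same genus as $\Sigma$. This surface is also an extension of both
$F_1$ and $F_2$, but in it they are disjoint. By (O2), $\Sigma'[M_1,M_2]$
is the connected sum of $(\kappa Y_1,\kappa F_1)$,
$(\kappa Y_2,\kappa F_2)$ and $(O(S),S_0)$. By \eqref{sum} and
\eqref{trivial}, its top group is $T(Y_1,F_1)\tot T(Y_2,F_2)$.

Lemma \ref{unique} gives homeomorphisms
$\phi_1,\phi_2\colon\Sigma\to\Sigma'$ that agree on $\partial\Sigma$, with
$\phi_j$ the identity on $F_j$. The pages $\Sigma_0$ and $\Sigma_{1/2}$
divide $\Sigma[M_1,M_2]$ into two halves, the $j$th of which contains
$M_j$. The map $\phi_j\times\mathrm{id}$, extended by the identity on
$M_j$, carries the $j$th half onto the $j$th half of $\Sigma'[M_1,M_2]$.
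Therefore $\Sigma'[M_1,M_2]$ is obtained from $\Sigma[M_1,M_2]$ by regluing
along $\Sigma_{1/2}$ and then along $\Sigma_0$, using $\phi_2^{-1}\phi_1$
and its inverse.

At each stage, $\Sigma_0$ and $\Sigma_{1/2}$ are Seifert surfaces of the
same genus for the same knot. They are homologous, since together they
bound one of the halves, so they define the same top group. Two
applications of Lemma \ref{reglue} give
$T(\Sigma[M_1,M_2])\cong T(\Sigma'[M_1,M_2])$.
\end{proof}

\section{Murasugi sum}

\begin{defn}
For $j=1,2$, let $(Y_j,F_j)$ be a pair, and let $B_j\subset Y_j$ be a ball
such that $D_j=B_j\cap F_j$ is a disk in $\partial B_j$. Suppose that $D_j$
is a $2n$--gon, $n\ge1$, whose edges are alternately contained in
$\partial F_j$ and properly embedded in $F_j$. Glue $Y_1-\inter B_1$ to
$Y_2-\inter B_2$ so that $D_1$ and $D_2$ become one oriented disk $D$, with
the edges in $\partial F_1$ matched to the edges properly embedded in
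$F_2$. The resulting pair
$$(Y,F)=(Y_1\#Y_2,\ F_1\cup_DF_2)$$
is a \emph{Murasugi sum} of $(Y_1,F_1)$ and $(Y_2,F_2)$.
\end{defn}

\begin{thm}\label{murasugi}
For any Murasugi sum,
$$T(Y,F)\cong T(Y_1,F_1)\tot T(Y_2,F_2).$$
Moreover, if $L=\partial F$ and $L_j=\partial F_j$, then for every field
$\F$,
$$\HFK(Y,L,\ind(F);\F)\cong
\HFK(Y_1,L_1,\ind(F_1);\F)\otimes\HFK(Y_2,L_2,\ind(F_2);\F).$$
\end{thm}

\begin{proof}
Let $M,M_1,M_2$ be the three cut manifolds. Number the summands so that the
positive normal of $D$ points into $Y_1-\inter B_1$.

\medskip\noindent
{\bf Step 1.} \emph{$M$ is obtained by gluing the copy of $D$ in the top of
$M_1$ to the copy of $D$ in the bottom of $M_2$.}

Let $E$ be the disk complementary to $D$ in the summing sphere. Then $M$ is
the union of $\overline{M_1-B_1}$ and $\overline{M_2-B_2}$ along $E$. The
ball $B_1$ meets $\partial M_1$ exactly in the top copy of $D$, and $B_2$
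meets $\partial M_2$ exactly in the bottom copy of $D$. Removing a ball
that meets the boundary in a disk does not change a 3--manifold. More
precisely, fix a homeomorphism $E\to D$ that is the identity on
$\partial D$. For each $j$ it extends to a homeomorphism
$\overline{M_j-B_j}\to M_j$ that is the identity on the rest of the
boundary. These two homeomorphisms give the claim. The bottom of $M$
consists of the bottom of $M_1$ and the part of the bottom of $M_2$ outside
$D$, and symmetrically for the top.

\medskip\noindent
{\bf Step 2.} \emph{If $F\subset\inter\Sigma$, then
$\Sigma[M]\cong\Sigma[M_1,M_2]$.}

Choose continuous functions $h_j\colon F\to[0,\frac14]$ such that $h_j$ is
positive exactly on $\inter F_j$. Consider the lenses
\begin{align*}
\Lambda_1&=\{(x,t):x\in F_1,\ \tfrac12-h_1(x)\le t\le\tfrac12\},\\
\Lambda_2&=\{(x,t):x\in F_2,\ \tfrac12\le t\le\tfrac12+h_2(x)\}.
\end{align*}
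They meet in $D\times\{\frac12\}$. Every open edge of $D$ lies in the
interior of one of the $F_j$, and the vertices of $D$ lie on $\partial F$.
So $\inter F=\inter F_1\cup\inter F_2$, and hence
$$\Lambda_1\cup\Lambda_2=
\{(x,t):x\in F,\ \tfrac12-h_1(x)\le t\le\tfrac12+h_2(x)\}$$
is a lens over $F$. By Step 1, replacing this lens by $M$ is the same as
replacing each $\Lambda_j$ by $M_j$. By (O1), we may instead replace a
smaller lens in the interior of each $\Lambda_j$. The result is
$\Sigma[M_1,M_2]$.

\medskip\noindent
{\bf Step 3.} \emph{The formula.}

Let $\Sigma$ be an extension of $F$ of genus at least
$\ind(F_1)+\ind(F_2)$. Every component of $F-F_1=F_2-D$ meets $\partial F$.
Indeed, such a component either is a component of $F_2$, or is adjacent to
an edge of $D$ and contains the points of $\partial F_2$ just beyond the
ends of that edge. Since $\Sigma-F$ is connected, so is $\Sigma-F_1$, and
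likewise $\Sigma-F_2$. Thus $\Sigma$ is an extension of $F_1$ and of $F_2$.
Proposition \ref{main} and Step 2 give
$$T(Y,F)\cong T(\Sigma[M])\cong T(\Sigma[M_1,M_2])
\cong T(Y_1,F_1)\tot T(Y_2,F_2).$$

Finally, let $C,C_1,C_2$ be the finitely generated free complexes that
compute the three top groups. We have shown that $C$ and $C_1\otimes C_2$
have isomorphic integral homology. By the universal coefficient theorem
they have isomorphic homology over $\F$, which is the second assertion.
\end{proof}

In the situation of Theorem \ref{classical1}, the surface $F$ has minimal
genus by Gabai's theorem \cite{G1}. So that theorem is a special case of
Theorem \ref{murasugi}.

\begin{rem}
By Smith normal form, a finitely generated free ungraded complex over $\Z$
is determined up to homotopy equivalence by its homology. Hence
$C\simeq C_1\otimes C_2$. By (D) the same holds in the bottom Alexander
grading, which is the diagram-independent form of
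\cite[Proposition 4.3]{Ni1}.
\end{rem}

\begin{rem}
Steps 2 and 3 also apply when $F_1=F_2=F$ and $M$ is formed by gluing the
whole top of $M_1$ to the bottom of $M_2$. This gives the horizontal
decomposition formula \cite[Theorem 4.1]{Ni2}.
\end{rem}

\section{Semifibred satellite knots}

\begin{defn}
Let $K\subset Y$ be a knot with a Seifert surface $F$ of genus $g$, and let
$X$ be its exterior. Let $V$ be a compact connected 3--manifold bounded by
a torus, and let $L\subset\inter V$ be a knot. Suppose that $V-L$ fibres
over the circle, and that the closure of a fibre is a connected surface $G$
of genus $h$ bounded by $L$ and by $p$ coherently oriented essential
circles $c_1,\dots,c_p\subset\partial V$. Glue $V$ to $X$ so that these
circles become longitudes of $K$. Let $Y^*$ be the resulting manifold and
$K^*$ the image of $L$. Then $K^*$ is a \emph{semifibred satellite} of $K$.
\end{defn}

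Here $p\ge1$, because every fibre meets $\partial V$. Ni also assumes that
$\chi(G)<0$, which we will not need. We orient $Y^*$ to agree with $Y$ on
$X$. By (D) we may orient $G$ and $K^*$ so that $G$ fits together with $p$
parallel copies of $F\cap X$. Their union is a Seifert surface $F^*$ for
$K^*$ of genus $pg+h$, and we use it to define the Alexander grading.

\begin{thm}\label{satellite}
For either choice of sign, there is an isomorphism of abelian groups
$$\HFK(Y^*,K^*,\pm(pg+h))\cong\HFK(Y,K,\pm g).$$
\end{thm}

\begin{proof}
Let $M$ be the cut manifold of $(Y,F)$. We cut $Y^*$ along $F^*$ and
describe the pieces.

The manifold $V$ becomes $G\times[0,1]$, with $L\times[0,1]$ collapsed to
$L$. Its boundary torus is cut into the annuli $c_k\times[0,1]$.

The manifold $X$ falls into $p$ pieces, one attached along each of these
annuli. Of these, $p-1$ are products $F\times[0,1]$. The last is $X$ cut
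along a single copy of $F$, that is, $M$ with the circle $\partial F$ in
its boundary widened to an annulus. By (O1), this piece is $F\times[0,1]$
with a lens in its interior replaced by $M$.

The gluing maps of the annuli take bottom to bottom and top to top, so
after an isotopy they respect the product structures. Let $\Sigma$ be the
union of $G$ and the $p$ copies of $F$. We conclude that the cut manifold
of $(Y^*,F^*)$ is $\Sigma\times[0,1]$, collapsed along $\partial\Sigma$,
with a lens over one copy of $F$ replaced by $M$. This is also the cut
manifold of $\Sigma[M]$. Hence $(Y^*,F^*)$ is obtained from $\Sigma[M]$ by
regluing along $\Sigma_0$.

Since $G$ is connected, $\Sigma$ is an extension of that copy of $F$. Lemma
\ref{reglue} and Proposition \ref{main}(i) give
$$T(Y^*,F^*)\cong T(\Sigma[M])\cong T(Y,F).$$
The statement with negative signs follows from (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical2}]
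Take $F$ of minimal genus. Then $\HFK(K,g)\ne0$ by
\cite[Theorem 1.2]{OSz2}, so $\HFK(K^*,pg+h)\ne0$ by Theorem
\ref{satellite}. By (A), $g^*\ge pg+h$, and the surface $F^*$ shows that
equality holds. The result now follows from Theorem \ref{satellite}.
\end{proof}

\end{document}
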